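# A Closed-Form Binding Law for Halo Trimers at Finite Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two light bosons and a heavier atom near a Feshbach resonance can form a halo trimer whose energy stays close to that of the dimer, as recently seen for Na₂K. At finite mass ratio this energy has so far been obtained from numerical three-body calculations. Here we derive a closed formula for it in the zero-range theory and prove a uniform bound on the error. The result holds for every mass ratio and both signs of the scattering length $a$. For a Na₂K trimer of wave number $\kappa$, it confines $\kappa a$ to an interval of width $0.021$ along the whole branch. The derivation rests on an exactly solvable three-body equation that has the correct Efimov exponent and brackets the true equation from both sides. The law explains why the trimer follows the dimer: raising their splitting from 5% to 20% of the dimer energy requires $a$ to grow by a factor between 2.5 and 6.6. This window contains the factor covered in the experiment and excludes the value 7.7 for an infinitely heavy impurity.

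## I. Introduction

Three particles with resonant short-range interactions have a spectrum that is fixed by their masses, the scattering length $a$ and one three-body parameter [1,2]. Efimov showed that all the trimer energies follow from a single universal function. Symmetry does not determine this function, and it is usually computed numerically for each mass ratio.

For two light bosons and one heavy atom, successive Efimov levels lie so far apart that an experiment sees only one. Chuang *et al.* [3] detected such a state in a ²³Na–⁴⁰K mixture. They found it only 5–20% more strongly bound than the NaK dimer, while the dimer energy changed by an order of magnitude. They reproduced this behavior with hyperspherical calculations for Gaussian potentials. The small splitting has since been found to govern the mixing of dimers and trimers in a condensate [4].

Explicit solutions are available in three limits:

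- At unitarity, the spectrum and its slope in $1/a$ are known [1,5].
- At zero energy, the problem has been solved for identical bosons [6,7] and for mixtures [8].
- For an infinitely heavy impurity, Shi, Yoshida, Parish and Levinsen obtained the trimer energy analytically [9].

The last of these is the closest to the present work. Away from these limits one relies on numerical solutions [8] or, for identical bosons, on fits to them [10]. A recent study of the universal function concentrates on the three-atom threshold of identical bosons [11]. The Na₂K trimer lies in none of the solvable limits: it is close to the atom-dimer threshold, and its mass ratio is only 1.74.

In this work we obtain a formula for the whole energy curve at any mass ratio, with a proven error bar. The idea is that a finite impurity mass acts mainly by strengthening the boson-exchange term of the three-body equation, and changes its shape very little. We show that the equation with the infinite-mass shape and an arbitrary strength can be solved exactly. We then control the change of shape by an operator inequality.

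Section II states the model and the result. Section III applies it to the halo trimer and compares it with known values. Its limitations are discussed in Sec. IV, and Sec. V concludes. The complete proof is in Appendix A.

## II. Zero-range model and main result

Consider two bosons of mass $m$, each interacting with an atom of mass $M$ through a zero-range force of scattering length $a$. We set $\hbar=1$ and $\sin\varphi=m/(m+M)$. With the reduced mass $\mu$, the trimer and dimer energies are $E_t=-\kappa^2/2\mu$ and $E_d=-1/2\mu a^2$. Thus $E_t/E_d=(\kappa a)^2$, and a bound trimer has either $a<0$ or $\kappa a>1$.

At zero angular momentum, the amplitude $f(p)$ of the spectator boson obeys the Skorniakov–Ter-Martirosian equation [8,12]

$$
\Big(\sqrt{\kappa^2+p^2\cos^2\varphi}-\frac1a\Big)pf(p)=\frac{\nu}{2\pi\sin\varphi}\int_0^\infty\! dp'\,p'f(p')\ln\frac{\kappa^2+p^2+p'^2+2pp'\sin\varphi}{\kappa^2+p^2+p'^2-2pp'\sin\varphi}. \tag{1}
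$$

Here $\nu=1$ for the mixture. The choice $\nu=2$, $\varphi=\pi/6$ describes three identical bosons and is covered as well.

Following Refs. [7,13], we put $p=\kappa\sinh\xi/\cos\varphi$ and extend $u(\xi)=pf(p)\cosh\xi$ to an odd function. The integral becomes a convolution with $\nu(\pi\sin2\varphi)^{-1}\ln[(\cosh\xi+\sin\varphi)/(\cosh\xi-\sin\varphi)]$. With $\lambda=1/\kappa a$, Eq. (1) then reads

$$
D(-i\partial_\xi)\,u=\frac{\lambda}{\cosh\xi}\,u,\qquad D(s)=1-\frac{W}{X},\qquad X=\cosh\frac{\pi s}{2},\qquad W=\frac{2\nu\sinh\varphi s}{s\sin2\varphi}. \tag{2}
$$

The Efimov exponent $s_0$ is the positive zero of $D$. Short-distance physics, including the repulsion between the bosons, enters through the three-body parameter $\kappa_*$. A trimer is a nonzero bounded odd solution of Eq. (2) with

$$
u(\xi)=\text{const}\times\sin(s_0\xi+\theta)+o(1)\quad(\xi\to+\infty),\qquad \theta=s_0\ln(\kappa/\kappa_*). \tag{3}
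$$

At unitarity this gives $\kappa=\kappa_*e^{n\pi/s_0}$ with integer $n$.

To state the result, let $h=\cosh\pi s_0$ and $\sigma=\sinh\pi s_0$. Let $F(x)=\operatorname{arcosh}x/\sqrt{x^2-1}$, which is analytic off $(-\infty,-1]$ and equals $\arccos x/\sqrt{1-x^2}$ for $|x|<1$. Define a phase $\delta_c(\lambda)$ for $\lambda\le1$ by $\delta_c(0)=0$ and

$$
\boxed{\;\frac{d\delta_c}{d\lambda}=\frac{\frac2\pi\,\sigma h\,F(-\lambda)+\sigma\lambda+2s_0\lambda(1-2\lambda^2)}{h^2-4\lambda^2(1-\lambda^2)}\;} \tag{4}
$$

This phase increases strictly from $-\infty$ to $\delta_{\max}=\delta_c(1)=\pi-\frac12\arctan\sigma$. Finally, define $\varrho>0$ by

$$
\frac{1}{1+\varrho}=1-\frac{\varphi\coth(\varphi s_0)-1/s_0}{(\pi/2)\tanh(\pi s_0/2)}. \tag{5}
$$

**Theorem.** *Fix $0<\varphi<\pi/2$ and $\kappa>0$. For each integer $n$ such that $\theta-n\pi$ is nonzero and smaller than $\delta_{\max}$, let $\lambda_n$ solve*

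$$
\delta_c(\lambda_n)=s_0\ln(\kappa/\kappa_*)-n\pi. \tag{6}
$$

*Then Eqs. (1) and (3) have a trimer of wave number $\kappa$ at a scattering length $a_n$ that satisfies*

$$
\boxed{\;\frac{1+\varrho}{\lambda_n}-\varrho\;\le\;\kappa a_n\;\le\;\frac{1+\varrho}{\lambda_n}\;} \tag{7}
$$

*Different $n$ give different solutions. Any other trimer with this $\kappa$ and finite $a$ has $1<\kappa a\le1+\varrho$.*

The width $\varrho$ depends on neither the energy nor the scattering length. For a heavy impurity it behaves as $\varrho\simeq(4/3\pi^2)(m/M)^2$. Table I shows that it remains small up to equal masses.

| System | $s_0$ | $\varrho$ |
|---|---|---|
| ²³Na₂⁸⁷Rb | 0.1566 | 0.0062 |
| ²³Na₂⁴⁰K | 0.2847 | 0.0205 |
| Mixture with $M=m$ | 0.4137 | 0.0438 |
| Three identical bosons | 1.0062 | 0.067 |

*Table I. Efimov exponent and width of the interval in Eq. (7).*

## III. Trimer properties

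### A. Explicit form of the phase

For $|\lambda|\le1$ we write $\lambda=\cos\beta$. The atom-dimer threshold is then at $\beta=0$, and unitarity is at $\beta=\pi/2$. Equation (4) becomes

$$
-\frac{d\delta_c}{d\beta}=\frac{2\sigma h(1-\beta/\pi)+(\tfrac12\sigma-s_0\cos2\beta)\sin2\beta}{h^2-\sin^22\beta}. \tag{8}
$$

Set $q=e^{-2\pi s_0}$ and

$$
A(\beta)=2\beta-\arctan\frac{q\sin4\beta}{1+q\cos4\beta},
$$

so that $A'=2\sigma h/(h^2-\sin^22\beta)$. Integrating Eq. (8) from $\beta=\pi/2$ gives

$$
\begin{aligned}
\delta_c={}&\frac{3\pi}{4}-\frac{(\pi-\beta)A(\beta)+\beta^2}{\pi}-\frac{1}{4\pi}\operatorname{Re}\big[\mathrm{Li}_2(-q)-\mathrm{Li}_2(-qe^{4i\beta})\big]\\
&+\frac14\Big[\arctan\frac{\cos2\beta}{\sigma}+\arctan\frac1\sigma\Big]-\frac{s_0}{4}\ln\Big(1-\frac{\sin^22\beta}{h^2}\Big).
\end{aligned} \tag{9}
$$

At $\beta=0$ this yields the stated value of $\delta_{\max}$.

### B. Halo trimer binding energy

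We now take $a>0$ and follow the branch that reaches unitarity at $\kappa_*$. It is convenient to measure $\kappa$ from $\kappa_0=\kappa_*e^{\delta_{\max}/s_0}$. The theorem then takes the parametric form

$$
\ln\frac{\kappa_0}{\kappa}=\Lambda(\beta)\equiv\frac{\delta_{\max}-\delta_c(\cos\beta)}{s_0},\qquad
\frac{1+\varrho}{\cos\beta}-\varrho\le\sqrt{\frac{E_t}{E_d}}\le\frac{1+\varrho}{\cos\beta}. \tag{10}
$$

Up to the stated error, the relative splitting $(E_t-E_d)/E_d$ is $\tan^2\beta$.

For $\beta\le\pi/4$, Eq. (8) and the inequality $\sigma>2s_0$ imply

$$
\frac{d\Lambda}{d\beta}\ge\frac{3\tanh\pi s_0}{2s_0}. \tag{11}
$$

So $\beta$ can grow only logarithmically with $1/\kappa$, and with a small coefficient. Near threshold $\Lambda\simeq2\beta\tanh(\pi s_0)/s_0$, which equals $5.01\,\beta$ for Na₂K. This is why the two lines move together. Once $\kappa_*$ places the trimer close to the dimer, a large change of $a$ is needed to separate them.

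| $\beta$ | $\Lambda$ for Na₂K | $(E_t-E_d)/E_d$ for Na₂K | $\Lambda$ for $M=\infty$ |
|---|---|---|---|
| 0.1 | 0.500 | 1.0–5.2% | 0.633 |
| 0.2 | 1.013 | 4.1–8.5% | 1.311 |
| 0.3 | 1.558 | 9.7–14.2% | 2.110 |
| 0.4 | 2.159 | 18.2–22.8% | 3.165 |
| 0.5 | 2.838 | 30.4–35.3% | 4.782 |
| 0.6 | 3.611 | 47.8–52.9% | 7.919 |

*Table II. The halo branch, evaluated from Eqs. (10) and (13). The third column encloses the exact zero-range splitting.*

The three-body parameter drops out when two points on the branch are compared. If $y_i=\kappa_ia_i>1+\varrho$ for $i=1,2$, then

$$
\ln\frac{a_2}{a_1}=\ln\frac{y_2}{y_1}+\Lambda(\beta_2)-\Lambda(\beta_1),\qquad \frac{y_i}{1+\varrho}\le\frac{1}{\cos\beta_i}\le\frac{y_i+\varrho}{1+\varrho}. \tag{12}
$$

For Na₂K, a splitting of 5% gives $0.090\le\beta_1\le0.218$ and $0.45\le\Lambda(\beta_1)\le1.11$. A splitting of 20% gives $0.371\le\beta_2\le0.417$ and $1.98\le\Lambda(\beta_2)\le2.27$. Hence

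$$
2.5\le a_2/a_1\le6.6,
$$

and the dimer energy changes by a factor between 6 and 44.

In Ref. [3] the splitting covered this range while $a$ went from about $600\,a_0$ to $1600\,a_0$, a factor of 2.7. If the quoted extremes are assigned to the two ends of the scan, the observation lies inside the window, near its lower edge. An infinitely heavy impurity would instead require $a_2/a_1=7.7$, or a factor of 60 in the dimer energy. Within the zero-range theory, the finite mass is therefore needed to account for the observed rate of drift.

### C. Comparison with known results

As $M\to\infty$, both $s_0$ and $\varrho$ vanish. For $\beta<\pi/4$, Eq. (8) then gives

$$
\Lambda(\beta)\to\frac{(\pi-\beta)\sin2\beta+\frac\pi2\sin^2\beta}{\cos2\beta}. \tag{13}
$$

Near $\beta=\pi/4$ this becomes $E_t/E_d\simeq2-2\pi/\ln(\kappa_0a)$, the law found in Ref. [9].

Near unitarity the interval (7) has vanishing relative width. The theorem therefore gives the exact slope, $s_0\ln(\kappa/\kappa_*)\simeq(1+\varrho)\tanh(\pi s_0)/\kappa a$. For identical bosons, twice this coefficient is $2.12585$, in agreement with the known derivative of Efimov's function [5,10].

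Identical bosons also provide a check between these limits, through the fit to numerical data in Ref. [10].

- At $\beta=\pi/4$, where $\delta_c=1.005$, Eq. (7) gives $1.44\le\kappa a\le1.51$. The fit gives $1.49$.
- At $\beta=0.4$, where $\delta_c=1.646$, it gives $1.09\le\kappa a\le1.16$. The fit gives $1.13$.

## IV. Discussion: Accuracy and range of validity

The error in Eq. (7) is an absolute error in $\kappa a$. In the halo regime of Na₂K it amounts to about $\pm2.2\%$ of the dimer energy. The bound thus says little about splittings below 4% and does not locate the atom-dimer resonance precisely. Its relative accuracy also deteriorates as $\kappa\to0$ at negative $a$, where the exact solutions of Refs. [6–8] apply. For a single mass ratio, a numerical solution of Eq. (1) is more precise. What Eq. (7) adds is an explicit dependence on all parameters with a guaranteed error.

The theorem concerns the zero-range theory without losses. In the Na–K experiment the effective range is up to $0.2\,a$ and the boson-boson scattering length is up to $0.1\,a$ [3]. Their effect on the three-body parameter is absorbed in $\kappa_*$, which must be taken from one measurement or from a microscopic calculation. Their remaining effects [14] are not included in $\varrho$. The comparison in Sec. III B is therefore a consistency test. It does not settle the offset of about 5 kHz between the measured and computed splittings in Ref. [3].

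## V. Conclusion and outlook

We have derived a closed formula for the zero-range trimer spectrum of two bosons and a third atom of arbitrary mass, with a uniform two-sided error bound. It carries the analytic theory of the halo trimer from the infinite-mass limit to the masses used in experiments. It also shows that the tracking of the dimer seen in Na₂K is a universal property of the zero-range spectrum, whose rate is set by $s_0$.

The same formula applies to other mixtures and is sharper for heavier impurities. For Na₂Rb, the interval is more than three times narrower than for Na₂K. The solvable equation is also a natural starting point for a perturbative treatment of range corrections and losses.

## Appendix A: Theory

We use $g=\cosh(\pi s_0/2)$ and $\tau=\sinh(\pi s_0/2)$, so that $h=2g^2-1=2\tau^2+1$ and $\sigma=2g\tau$. The comparison model is Eq. (2) with $D$ replaced by

$$
D_c(s)=1-g/X .
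$$

This symbol has the same zeros $\pm s_0$. Quantities belonging to the model carry the index $c$.

### 1. Comparison of the two kernels

Regard $W$ as a function of $X$:

$$
W(X)=\frac{2\nu\varphi}{\sin2\varphi}\int_0^1dt\,\cosh\Big(\frac{2\varphi t}{\pi}\operatorname{arcosh}X\Big).
$$

Since $2\varphi t/\pi<1$, the integrand is positive for $X>0$, is analytic off $(-\infty,-1]$, and has nonnegative imaginary part for $\operatorname{Im}X>0$. A function with these properties is a complete Bernstein function. If $W$ is such a function, so is $X/W$, and both are increasing and concave on $(0,\infty)$ (Theorem 6.2 and Proposition 7.1 of Ref. [15]).

The convex function $X-W$ is negative at $X=1$ and positive at large $X$. It therefore has exactly one zero above 1, namely $X=g$, and its slope there is positive. By Eq. (5), this slope is $1-W'(g)=1/(1+\varrho)$. The tangent lines to $X-W$ and to $X/W$ at $X=g$ give

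$$
X-W\ge\frac{X-g}{1+\varrho},\qquad \frac XW-1\le\frac{X-g}{(1+\varrho)g}.
$$

For $X\geq1$, all four expressions have the sign of $X-g$, so taking reciprocals reverses both inequalities. Using $1/D=X/(X-W)=1+W/(X-W)$, we obtain

$$
\frac1{D(s)}=\frac{1+\varrho}{D_c(s)}-R(s),\qquad 0\le R(s)\le\varrho,\qquad D_c'(s_0)=(1+\varrho)D'(s_0). \tag{A1}
$$

### 2. The scattering length as an eigenvalue

Let $\mathcal G$ be the Fourier multiplier $1/D(s)$, taken as a principal value at $\pm s_0$. Subtracting $1$ and $2s_0/[D'(s_0)(s^2-s_0^2)]$ from $1/D$ leaves an integrable function. The kernel of $\mathcal G$ is therefore the sum of a delta function, the term $-\sin(s_0|\xi-\xi'|)/D'(s_0)$, and a bounded term that vanishes as $|\xi-\xi'|\to\infty$.

Put $\chi=(\cosh\xi)^{-1/2}$ and $\zeta_0=\chi\sin s_0\xi$, and let $\mathcal K=\chi\mathcal G\chi$ act on odd functions in $L^2(\mathbb R)$. This self-adjoint operator equals $\chi^2$ plus a Hilbert–Schmidt operator, so its essential spectrum is $[0,1]$.

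The only bounded odd solutions of $Du=0$ are multiples of $\sin s_0\xi$. For $\lambda<1$, the bounded odd solutions of Eq. (2) are thus those of $u=C\sin s_0\xi+\lambda\mathcal G\chi^2u$, with a constant $C$. In terms of $\zeta=\chi u$,

$$
\zeta=C\zeta_0+\lambda\mathcal K\zeta,\qquad u=C\sin s_0\xi+\frac{\lambda\langle\zeta_0,\zeta\rangle}{D'(s_0)}\cos s_0\xi+o(1)\quad(\xi\to+\infty). \tag{A2}
$$

Conversely, every $L^2$ solution $\zeta$ gives a bounded $u$, because $1-\lambda\chi^2$ is bounded away from zero.

Condition (3) fixes the ratio of the two coefficients in Eq. (A2). At given $\kappa$, the allowed values of $\kappa a=1/\lambda$ are consequently the eigenvalues outside $[0,1]$ of

$$
\mathcal M=\mathcal K+\frac{\cot\theta}{D'(s_0)}\,|\zeta_0\rangle\langle\zeta_0| . \tag{A3}
$$

If $\theta$ is a multiple of $\pi$, then $\mathcal M$ is the compression of $\mathcal K$ to the orthogonal complement of $\zeta_0$, and the argument below is unchanged.

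The same construction for $D_c$ defines $\mathcal K_c$ and $\mathcal M_c$. Equation (A1) gives $\mathcal M=(1+\varrho)\mathcal M_c-\chi R\chi$. Since $\chi^2\le1$,

$$
(1+\varrho)\mathcal M_c-\varrho\;\le\;\mathcal M\;\le\;(1+\varrho)\mathcal M_c . \tag{A4}
$$

It remains to find the spectrum of $\mathcal M_c$.

### 3. Exact solution of the comparison model

The model equation is

$$
\Big(1-\frac{\lambda}{\cosh\xi}\Big)u=w,\qquad w(\xi)=\frac g\pi\int_{-\infty}^\infty\frac{u(\xi')\,d\xi'}{\cosh(\xi-\xi')} .
$$

Suppose that $w$ is analytic in the strip $|\operatorname{Im}\xi|<\pi/2$, and bounded and continuous on its closure. By Cauchy's formula with the kernel $1/\sinh(\xi'-\xi)$, the second equation is then equivalent to

$$
w(\xi+i\pi/2)+w(\xi-i\pi/2)=2gu(\xi).
$$

We write $w=\sinh\xi\,\Phi(k)$ with $k=\cosh\xi$, so that $\Phi$ is analytic for $\operatorname{Re}k>0$. With $k'=\pm i\sinh\xi$, the model equation becomes

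$$
\Phi(k')-\Phi(-k')=-\frac{2gk'}{k-\lambda}\,\Phi(k),\qquad k>1. \tag{A5}
$$

From now on $k=\sqrt z$ and $k'=\sqrt{1-z}$ are principal roots in the $z$ plane cut along $(-\infty,0]$ and $[1,\infty)$. Equation (A5) prescribes the jump of $\Phi(k')$ across the right-hand cut.

We solve it by reducing it to a scalar additive splitting, in the spirit of the Khrapkov–Daniele factorization [16]. A scalar Wiener–Hopf method was applied to a different problem, Eq. (1) at unitarity with a cutoff, in Ref. [17]. Define

$$
\begin{aligned}
P(k)&=(k-\lambda)(hk-\lambda), & B&=g\,[hkk'-\lambda(k+k')+\lambda^2],\\
Y^2&=\tfrac14Z-h^2(z-\tfrac12)^2, & Z&=h^2-4\lambda^2(1-\lambda^2)\ge\sigma^2 .
\end{aligned}
$$

Put $v=kk'$ and $r=k+k'$, so that $r^2=1+2v$. Then

$$
P(k)P(k')=(v-\lambda r+\lambda^2)(h^2v-h\lambda r+\lambda^2),\qquad Y^2=h^2v^2-\lambda^2(1-\lambda^2).
$$

Expanding with $g^2=(h+1)/2$ gives the identity

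$$
B^2-P(k)P(k')=\tau^2Y^2. \tag{A6}
$$

Moreover, the part of $B$ that is odd in $k'$ is $gk'(hk-\lambda)$. Equation (A5) therefore says exactly that

$$
N=P(k)\Phi(k')+B\,\Phi(k)\quad\text{has no jump across }z>1. \tag{A7}
$$

**Construction for $\lambda<0$.** The arguments of $k$ and $k'$ have opposite signs and modulus at most $\pi/2$. For $\lambda<0$, both $B$ and $\Pi=\sqrt{P(k)}\sqrt{P(k')}$ thus have positive real part, also on the cuts. Hence $B/\Pi$ avoids the negative real axis, and

$$
H(z)=\frac{\tau}{\Pi}\,F\Big(\frac B\Pi\Big)
$$

is analytic in the cut plane and continuous up to the cuts. It satisfies $H(z)=H(1-z)$. By Eq. (A6),

$$
\cosh(YH)=\frac B\Pi,\qquad \frac{\sinh(YH)}{Y}=\frac\tau\Pi. \tag{A8}
$$

At $\lambda=0$ the function $H$ reduces to $H_0=\pi s_0/(2hkk')$. In general $H-H_0=O(|z|^{-3/2})$ at infinity.

For $\operatorname{Re}z>1/2$ define

$$
\psi(z)=\frac{s_0\,\xi}{h\sinh\xi\cosh\xi}+\frac1{2\pi}\int_{-\infty}^\infty\frac{(H-H_0)(\frac12+i\omega)}{z-\frac12-i\omega}\,d\omega. \tag{A9}
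$$

The first term and its image under $z\to1-z$ add up to $H_0$, because $\arccos k+\arccos k'=\pi/2$. On the line $\operatorname{Re}z=1/2$, the second term and its image add up to $H-H_0$, by the Plemelj formula. Thus

$$
\psi(z)+\psi(1-z)=H(z), \tag{A10}
$$

and this relation continues $\psi$ analytically to the plane cut only along $(-\infty,0]$.

The solution is

$$
\Phi(k)=\sqrt{P(k)}\;\frac{\sinh[Y\psi(z)]}{Y}. \tag{A11}
$$

This expression is even in $Y$, so it is analytic for $\operatorname{Re}k>0$. Equations (A8) and (A10) give

$$
\Phi(k')=\sqrt{P(k')}\,\frac{\sinh(YH-Y\psi)}{Y}=\frac{\tau\cosh(Y\psi)}{\sqrt{P(k)}}-\frac{B\,\Phi(k)}{P(k)} .
$$

Hence $N=\tau\sqrt{P(k)}\cosh(Y\psi)$. This is analytic across $z>1$, which proves (A7).

At large $|z|$ we have $Y=ih\sinh\xi\cosh\xi\,[1+O(z^{-2})]$. Bending the contour in Eq. (A9) to the left shows that $Y\psi=i(s_0\xi+\delta)+o(1)$ uniformly for $\operatorname{Re}z\ge1/2$ and $\operatorname{Re}\xi>0$, where

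$$
\delta(\lambda)=\frac{h}{2\pi}\int_{-\infty}^\infty(H-H_0)(\tfrac12+i\omega)\,d\omega. \tag{A12}
$$

Since $YH$ is bounded at infinity, Eq. (A10) then shows that $w$ is bounded in the whole strip. We have therefore constructed a bounded odd solution, and it behaves as $u=h^{-1/2}\sin(s_0\xi+\delta)+o(1)$.

### 4. Evaluation of the phase

We continue with $\lambda<0$. On the line $z=\frac12+i\omega$,

$$
v^2=\tfrac14+\omega^2,\qquad Y^2=h^2\omega^2+\tfrac14Z,\qquad H=\frac\Omega Y,\qquad \Omega=\operatorname{artanh}\frac{\tau Y}{B}.
$$

Introduce

$$
\ell=\frac{\partial_\lambda Z}{2Z}=\frac{4\lambda(2\lambda^2-1)}{Z},\qquad \mathcal D=\partial_\lambda+\ell\,\omega\,\partial_\omega .
$$

Then $\mathcal DY=\ell Y$, and so $\partial_\lambda H=\mathcal D\Omega/Y-\ell\,\partial_\omega(\omega H)$. Because $\partial_\lambda H=O(|\omega|^{-3/2})$, we may differentiate Eq. (A12) under the integral. Using $\omega H\to\pm\pi s_0/2h$ as $\omega\to\pm\infty$, together with Eq. (A6), we find

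$$
\frac{d\delta}{d\lambda}=-\frac{s_0\ell}{2}+\frac{h\tau}{2\pi}\int_{-\infty}^\infty\frac{\ell B-\mathcal DB}{P(k)P(k')}\,d\omega. \tag{A13}
$$

Now $\omega\partial_\omega v=(4v^2-1)/4v$ and $\omega\partial_\omega r=r(2v-1)/4v$. It follows that

$$
\begin{aligned}
\frac{Zv}{g}(\ell B-\mathcal DB)&=Zv(r-2\lambda)+\lambda(2\lambda^2-1)\big[h-\lambda r(1+2v)+4\lambda^2v\big]\\
&=(r-2\lambda)(h^2v-h\lambda r+\lambda^2)+2\lambda(h-\lambda r)(v-\lambda r+\lambda^2).
\end{aligned}
$$

To check the second equality, use $r^2=1+2v$. Both lines then equal $(h^2-2\lambda^2)v(r-2\lambda)+\lambda(2\lambda^2-1)(h-\lambda r)$.

Dividing by $P(k)P(k')$ splits the integrand into simple fractions. We substitute $k=\cos(\pi/4-i\eta)$ and $k'=\cos(\pi/4+i\eta)$, for which $d\omega=2v\,d\eta$. This gives

$$
\frac{d\delta}{d\lambda}=-\frac{s_0\ell}{2}+\frac{\sigma h}{2\pi Z}\int_{-\infty}^\infty d\eta\,\Big[\frac1{k-\lambda}+\frac1{k'-\lambda}+\frac{2\lambda k'}{hk-\lambda}+\frac{2\lambda k}{hk'-\lambda}\Big].
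$$

In each of the first two terms the contour can be shifted without meeting a pole, giving $\int d\eta/(\cosh\eta-\lambda)=2F(-\lambda)$.

For the third term we use $dk/d\eta=ik'$. Between symmetric limits, $\ln(hk-\lambda)$ changes by $i\pi/2$, so this term contributes $\pi\lambda/h$. The fourth term is its complex conjugate. Altogether,

$$
\frac{d\delta}{d\lambda}=-\frac{2s_0\lambda(2\lambda^2-1)}{Z}+\frac{\sigma h}{2\pi Z}\Big[4F(-\lambda)+\frac{2\pi\lambda}{h}\Big].
$$

This is Eq. (4). Since Eq. (A12) vanishes as $\lambda\to0^-$, we have $\delta=\delta_c$ for $\lambda<0$.

**Continuation to $0<\lambda<1$.** For small negative $\lambda$, Eq. (A2) gives

$$
\tan\delta_c(\lambda)=\frac{\lambda\,\langle\zeta_0,(1-\lambda\mathcal K_c)^{-1}\zeta_0\rangle}{D_c'(s_0)}. \tag{A14}
$$

The right-hand side is meromorphic off $[1,\infty)$, and Eq. (4) defines an analytic function on $(-\infty,1)$. Hence Eq. (A14) holds for all $\lambda<1$.

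The derivative of the right-hand side is $\|(1-\lambda\mathcal K_c)^{-1}\zeta_0\|^2/D_c'(s_0)>0$, so $\delta_c$ is strictly increasing. Equation (4) also shows that $\delta_c\simeq-s_0\ln|\lambda|$ as $\lambda\to-\infty$.

### 5. Completeness of the model spectrum

The operator $\mathcal M_c$ is a rank-one perturbation of $\mathcal K_c$. Its eigenvalues outside $[0,1]$ are therefore the values $1/\lambda$ at which Eq. (A14) equals $\tan\theta$, together with any eigenvalues of $\mathcal K_c$ whose eigenvector is orthogonal to $\zeta_0$. We now show that the second kind does not occur.

By Eq. (A2), such an eigenvector would give a solution with $u\to0$ at infinity. Then $w$, and with it $u=wk/(k-\lambda)$, would be analytic and tend to zero uniformly in a thin strip around the real axis. Shifting the contour in the convolution extends these properties of $w$ to the closed strip $|\operatorname{Im}\xi|\le\pi/2$. So $\Phi$ obeys Eq. (A5), and $\Phi(k)=o(1/k)$.

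Consider the function

$$
Q(z)=P(k)\Phi(k')^2+2B\,\Phi(k)\Phi(k')+P(k')\Phi(k)^2 .
$$

By Eq. (A6),

$$
P(k)\,Q=N^2-\tau^2Y^2\Phi(k)^2 .
$$

Property (A7) shows that $Q$ has no jump across $z>1$. Since $Q(z)=Q(1-z)$, it has none across $z<0$ either. It is bounded near $z=0$ and $z=1$, and it tends to zero at infinity. Liouville's theorem gives $Q\equiv0$, that is,

$$
N^2=\tau^2Y^2\Phi(k)^2 .
$$

However, $Y^2$ has a simple zero at $z=\frac12+\sqrt Z/2h$, where both $N$ and $\Phi(k)$ are analytic. Unless $\Phi\equiv0$, the left-hand side vanishes there to even order and the right-hand side to odd order. Hence $\Phi\equiv0$.

The eigenvalues of $\mathcal M_c$ outside $[0,1]$ are thus exactly the numbers $1/\lambda_n$ of Eq. (6), and each is simple. Infinitely many are negative. At most one exceeds 1, because $\delta_{\max}<\pi$.

### 6. Proof of the theorem

Apply the min-max principle to Eq. (A4), counting either from the bottom or from the top of the spectrum. Corresponding min-max values $y$ of $\mathcal M$ and $y_c$ of $\mathcal M_c$ satisfy

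$$
(1+\varrho)y_c-\varrho\le y\le(1+\varrho)y_c .
$$

If $y_c<0$, then $y<0$. If $y_c>1$, then $y>1$. In both cases $y$ lies outside the essential spectrum and is an eigenvalue of $\mathcal M$. Setting $y=\kappa a_n$ and $y_c=1/\lambda_n$ gives Eq. (7).

The values counted from the bottom exhaust the negative eigenvalues of $\mathcal M$. All the remaining values counted from the top have $y_c=1$, so any further eigenvalue of $\mathcal M$ above 1 is at most $1+\varrho$. This proves the theorem. ∎

Finally, the largest eigenvalue of $\mathcal M$ is continuous for $0<\theta<\delta_{\max}$ and diverges as $\theta\to0^+$. It therefore traces the branch that reaches unitarity at $\kappa_*$, as used in Eq. (10).
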